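# A study on noise-induced chaos and its exact rate in a neuro system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that arbitrarily weak white noise can make a three-neuron system chaotic at parameter values where every noise-free orbit comes to rest. For noise strength $K\to0$, the largest Lyapunov exponent is asymptotic to an explicit positive multiple of $K^{8/9}$, and the Kaplan–Yorke dimension tends to $2$. This follows from a general law for weak foci in any finite dimension with possibly degenerate noise. Weak noise gives a positive exponent if the twist has lower order than the damping, however small its coefficient, and a negative exponent if it has higher order. Music is also studied. A Gaussian signal acts only through its power at the natural frequency of the network, while tones avoiding that frequency give an exponent at most of order $K$.

**Keywords:** Neuro dynamics; Noise-induced chaos; Lyapunov exponent; Bautin point; Music signal

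## 1. Introduction

A firing-rate network describes each neuron by an activity that decays and is driven through weighted synapses. Such a network responds reliably to an input if nearby states converge when the same input is replayed. If they separate exponentially, the response is chaotic. The largest Lyapunov exponent $\lambda_1$ measures this separation.

In [2], Das et al. found chaos numerically in a network of three neurons. In [1], Palit and Mukherjee added white noise or music to one neuron. From bifurcation diagrams, the 0–1 test and a multiscale recurrence entropy, they concluded that very weak noise produces chaos, whereas music changes little.

These diagnostics use single orbits, and the 0–1 test was designed for deterministic systems [3]. Indeed, with both weights equal to zero, the driven neuron is an Ornstein–Uhlenbeck process. Its spectral density is positive, so the mean square displacement grows linearly and the test returns $1$. Yet all Lyapunov exponents are negative. Whether weak noise really causes chaos in this network has therefore remained open.

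One mechanism for it is shear, or twist, the dependence of frequency on amplitude [4]. In [5, 6], $\lambda_1>0$ was proved for the planar Hopf normal form with large twist. In [7, 8, 9], sharp asymptotics were found for planar oscillators and an Euler triad, when the damping vanishes together with the noise. The closest result for a fixed vector field is due to Lian, Liu, Lu and Zhang [10]. They construct Hopf equilibria of the Navier–Stokes equations with $\lambda_1\sim\Lambda_*K$. Here $\Lambda_*$ is the exponent of the planar normal form, and it is positive when the ratio of twist to damping is large enough.

In this article, we prove the noise effect reported in [1] at suitable parameter values (Theorem 1). The proof rests on a general theorem for degenerate Hopf points (Theorem 2). The vector field is fixed and no size condition is placed on the twist. The constant is explicit, and at a Bautin point the exponent has order $K^{8/9}\gg K$. To our knowledge this law is new even in the plane. Theorem 3 treats music.

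Several ideas come from earlier work. The anisotropic rescaling is due to Pinsky and Wihstutz [11]. Three time scales appear in [7, 8], and their treatment by weak limits and adapted norms appears in [9]. Localization of the state and the tangent direction is also the scheme of [10]. We replace its Malliavin estimates by a short stationary argument, analogous to Norris's lemma [13]. We also use a norm that stays smooth at the equilibrium.

## 2. Dynamics of the three-neuron network

### 2.1. Network model and main result

With $f_i(s)=(1+e^{-\beta_i(s-\theta_i)})^{-1}$ and a Brownian motion $W$, the model of [1] is

$$
\begin{aligned}
dx_1&=[f_1(w_{21}x_2+w_{31}x_3)-\alpha_1x_1]\,dt+K\,dW,\\
dx_2&=[f_2(x_1)-\alpha_2x_2]\,dt,\\
dx_3&=[f_3(x_1)-\alpha_3x_3]\,dt.
\end{aligned}\tag{1}
$$

We keep its decay rates $(\alpha_1,\alpha_2,\alpha_3)=(0.52,0.42,0.1)$. The slopes and thresholds are not reported in [1], and we choose our own. The weights listed there are positive, whereas our third neuron is inhibitory.

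Let $\lambda_1\ge\lambda_2\ge\lambda_3$ be the Lyapunov exponents for any ergodic stationary law. When $\lambda_1>0>\lambda_1+\lambda_2$, the Kaplan–Yorke dimension is $D_{KY}=1+\lambda_1/|\lambda_2|$.

**Theorem 1.** *Let $\beta_1>0$, let $\beta_2$ be sufficiently large, and let $\beta_3=2\beta_2$. There are thresholds and weights $w^*=(w_{21}^*,w_{31}^*)$, with $w_{21}^*>0>w_{31}^*$, such that the following hold.*

1. *For $w=w^*$ and $K=0$, system (1) has a globally asymptotically stable equilibrium.*
2. *For $w=w^*$ and $K\to0$,*
$$\lambda_1\sim C_1K^{8/9},\qquad \lambda_1+\lambda_2\sim-C_2K^{4/3},\qquad 2-D_{KY}\sim\frac{C_2}{C_1}K^{4/9},$$
*where $C_1,C_2>0$ are given in (15).*
3. *For each $L>0$ there is $c>0$ such that, for all small $K>0$, we have $\lambda_1\ge cK^{8/9}$ whenever $|w-w^*|\le LK^{4/3}$.*

### 2.2. Weak focus and Lyapunov function

Let $F_\tau$ be vector fields on $\mathbb R^d$, smooth jointly in $x$ and a finite-dimensional parameter $\tau$ near $0$, with $F_\tau(0)=0$. Suppose that $A=DF_0(0)$ has simple eigenvalues $\pm i\omega$, $\omega>0$, and that its other eigenvalues have negative real part. Write $\mathbb R^d=E^c\oplus E^s$ for the corresponding splitting. Fix a nonzero linear map $\ell:\mathbb R^d\to\mathbb C$ with $\ell A=i\omega\ell$.

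The Poincaré normal form [14] gives a polynomial $h_\tau:\mathbb R^d\to\mathbb C$, with $h_\tau(0)=0$ and $Dh_0(0)=\ell$, such that

$$
Dh_\tau\,F_\tau=G_\tau(h_\tau)+O(|x|^{2m+2}),\qquad G_\tau(z)=z\sum_{j=0}^m g_j(\tau)|z|^{2j}.\tag{2}
$$

Stable coordinates do not occur in $G_\tau$, because every monomial containing one is nonresonant. We give $h_\tau$ no nonlinear resonant terms. Then $h_\tau$ and $g_j$ depend smoothly on parameters.

Our first two hypotheses are as follows.

**(H1)** For some $m\ge1$, $\operatorname{Re}g_j(0)=0$ for $j<m$, and $\operatorname{Re}g_m(0)=-a<0$.

**(H2)** Every orbit of $F_0$ tends to $0$. The derivatives $DF_\tau$ are uniformly bounded, and $|F_\tau-F_0|\le C|\tau||x|$. Some positive definite quadratic form $V_2$ satisfies $F_0\cdot\nabla V_2\le-c|x|^2$ for large $|x|$.

We call $m$ the *damping order*. The *twist order* $n$ is the least $j\ge1$ with $\operatorname{Im}g_j(0)\neq0$, and we put $b=\operatorname{Im}g_n(0)$. If there is no such $j\le m$, we write $n>m$. A Bautin point with nonzero twist has $m=2$ and $n=1$.

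**Lemma 1.** *Under (H1), there is a smooth function $V_0\asymp|x|^2$ near $0$ with $F_0\cdot\nabla V_0\le-c|x|^{2m+2}$. The neighbourhood and constants are locally uniform in smooth families satisfying (H1). If (H2) also holds, there is a smooth $V\asymp|x|^2$ on $\mathbb R^d$, with bounded Hessian, such that*
$$F_0\cdot\nabla V\le-c\min(V^{m+1},V).$$

*Proof.* Let $y(x)$ be the $E^s$-component of $x$ minus the degree $m+1$ Taylor polynomial of the centre manifold. Then $|h_0|+|y|\asymp|x|$, and

$$\dot y=Ay+O(|x||y|+|x|^{m+2}),\qquad \tfrac{d}{dt}|h_0|^2=-2a|h_0|^{2m+2}+O(|x|^{2m+3}).$$

Take $V_0=|h_0|^2+|y|^2$, using a Euclidean norm on $E^s$ in which $A$ is strictly dissipative. This proves the local statement.

Under (H2), the origin is globally asymptotically stable. The converse Lyapunov theorem [15] gives a smooth proper strict Lyapunov function $V_1$. Put $V=\sum_{i=0}^2\chi_i(V_i)$, with smooth nondecreasing $\chi_i$ chosen as follows.

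- $\chi_0$ is the identity near $0$ and constant above a small level. We extend $\chi_0(V_0)$ by that constant.
- $\chi_2$ vanishes up to a level beyond which $V_2$ decreases along orbits, and is eventually affine and increasing.
- $\chi_1$ vanishes near $0$ and is eventually constant. Its derivative is positive on all levels needed to cover the remaining compact region.

No term increases along orbits, and at each $x\ne0$ some term has strictly negative derivative. The required estimates hold near $0$ and near infinity, and elsewhere by compactness. ∎

### 2.3. Joint tuning of $w_{21}$ and $w_{31}$

**Lemma 2.** *For the slopes in Theorem 1, there are thresholds and weights $w_{21}^*>0>w_{31}^*$ for which the noise-free system has a globally attracting equilibrium satisfying (H1) with $m=2$ and $n=1$. The vector field is odd about this equilibrium.*

*Proof.* Put $x_i^*=1/(2\alpha_i)$, $\theta_2=\theta_3=x_1^*$ and $\theta_1=w_{21}x_2^*+w_{31}x_3^*$. Define

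$$\eta=4/\beta_2,\qquad P=\beta_1\beta_2w_{21}/16,\qquad Q=-\beta_1\beta_3w_{31}/16.$$

Introduce coordinates by

$$x_1-x_1^*=\frac{\eta u}{2},\qquad w_{21}(x_2-x_2^*)=\frac{2\eta y_2}{\beta_1},\qquad w_{31}(x_3-x_3^*)=-\frac{2\eta y_3}{\beta_1}.$$

The noise-free system becomes

$$
\begin{aligned}
\dot u&=-\alpha_1u+\eta^{-1}\tanh(\eta(y_2-y_3)),\\
\dot y_2&=-\alpha_2y_2+P\tanh u,\\
\dot y_3&=-\alpha_3y_3+\tfrac Q2\tanh2u.
\end{aligned}\tag{3}
$$

It is odd and extends smoothly to $\eta=0$, which we study first.

*Reduction at $\eta=0$.* Let $\alpha=\alpha_1+\alpha_2+\alpha_3$ and $M=\prod_{i<j}(\alpha_i+\alpha_j)$. Eliminating $y_2,y_3$ gives $\dddot u+\alpha\ddot u+\frac d{dt}R(u)+H(u)=0$, where

$$
\begin{aligned}
R(u)&=(\alpha_1\alpha_2+\alpha_1\alpha_3+\alpha_2\alpha_3)u-P\tanh u+\tfrac Q2\tanh2u,\\
H(u)&=\alpha_1\alpha_2\alpha_3u-\alpha_3P\tanh u+\alpha_2\tfrac Q2\tanh2u.
\end{aligned}
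$$

Put $s=\ddot u+R(u)$ and $\phi=R-H/\alpha$. Since $\alpha_2\ne\alpha_3$, the variables $(u,\dot u,s)$ are linear coordinates. In them,

$$\ddot u=-R(u)+s,\qquad \dot s=-\alpha(s-\phi(u)).\tag{4}$$

Subscripts on $R$ and $\phi$ will denote Taylor coefficients at $0$. We have

$$
\begin{aligned}
\alpha\phi_1&=M-(\alpha_1+\alpha_2)P+(\alpha_1+\alpha_3)Q,\\
3\alpha\phi_3&=(\alpha_1+\alpha_2)P-4(\alpha_1+\alpha_3)Q.
\end{aligned}
$$

Thus $(\phi_1,\phi_3)$ are affine coordinates on the $(P,Q)$-plane. Both vanish at

$$P_0=\tfrac43(\alpha_1+\alpha_3)(\alpha_2+\alpha_3),\qquad Q_0=\tfrac13(\alpha_1+\alpha_2)(\alpha_2+\alpha_3).$$

*Global attraction at $(P_0,Q_0)$.* Here

$$\alpha\phi'(u)=\tfrac M3(4\tanh^2u-\tanh^22u)>0\qquad(u\ne0).$$

So $\phi$ is an increasing homeomorphism of $\mathbb R$, and $\alpha\phi_5=8M/15$. Also $\alpha_1\alpha_2\alpha_3-\alpha_3P_0+\alpha_2Q_0/2>0.013$. Therefore

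$$H(u)\ge\alpha_1\alpha_2\alpha_3(u-\tanh u)+0.013\tanh u\qquad(u\ge0).$$

Consider

$$E=\frac{\dot u^2}{2}+\frac1\alpha\int_0^uH+\Big[\int_0^u\phi+\int_0^s\phi^{-1}-us\Big].$$

The bracket is nonnegative by Young's inequality, and $E$ is proper. Along (4),

$$\dot E=-\alpha\,(\phi^{-1}(s)-u)(s-\phi(u))\le0.$$

On an orbit with $\dot E\equiv0$, both $s$ and $u$ are constant, so $H(u)=0$ and $u=0$. By LaSalle's principle, every orbit tends to the origin.

*Normal form.* The characteristic equation is $(\lambda+\alpha)(\lambda^2+R_1)=\alpha\phi_1$. On the line $\phi_1=0$, near $(P_0,Q_0)$, it gives

$$\omega^2=R_1=\frac{H'(0)}{\alpha}>0,\qquad \operatorname{Re}g_0=0,\qquad \frac{\partial\operatorname{Re}g_0}{\partial\phi_1}=-\frac{\alpha}{2(\alpha^2+\omega^2)}.$$

On this line we may take

$$\ell=u-\frac{i\dot u}{\omega}+ks,\qquad k=\frac{-i}{\omega(\alpha+i\omega)},\qquad \operatorname{Re}k=-\frac1{\alpha^2+\omega^2}.$$

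On $E^c=\{s=0\}$ we have $u=\operatorname{Re}\ell$. There are no quadratic terms, so

$$g_1=\tfrac38\,(iR_3/\omega+k\alpha\phi_3).$$

Now let $\phi_3=0$ as well. If $\phi$ were identically zero, the plane $s=0$ would be invariant and filled near $0$ with periodic orbits, forcing $\operatorname{Re}g_2=0$. The term $\phi_5u^5$ adds $\frac5{16}k\alpha\phi_5$ to $g_2$. Since $R_3=(P_0-4Q_0)/3$, we obtain

$$a=\frac{M}{6(\alpha^2+\omega^2)}>0,\qquad b=\frac{\alpha_3^2-\alpha_2^2}{6\omega}\ne0.$$

*Passage to $\eta>0$.* The Jacobian of $(\operatorname{Re}g_0,\operatorname{Re}g_1)$ with respect to $(\phi_1,\phi_3)$ is triangular with nonzero diagonal. The implicit function theorem gives $(P_\eta,Q_\eta)\to(P_0,Q_0)$ at which both real parts vanish. By continuity, $a>0$ and $b\ne0$ persist.

By Lemma 1, one fixed neighbourhood of $0$ lies in the basin of attraction for all small $\eta$. Since $|\tanh|\le1$ and $|\tanh(\eta y)|\le\eta|y|$, all orbits of (3) enter one fixed compact box. At $\eta=0$, every orbit from this box enters that neighbourhood. Compactness and continuous dependence give the same for small $\eta$. ∎

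## 3. Multiscale analysis of the noise-induced system

### 3.1. Lyapunov exponents at a weak focus

In the setting of Section 2.2, consider

$$dx=F_\tau(x)\,dt+K\sum_jB_j\,dW_j,\tag{5}$$

with finitely many constant vectors $B_j$ and independent Brownian motions $W_j$. Put $c_j=\ell B_j$ and $\sigma^2=\frac12\sum_j|c_j|^2$.

Let $U\supset E^c$ be a subspace invariant under all the matrices $DF_\tau(x)$. Lyapunov exponents refer to tangent vectors in $U$. One may always take $U=\mathbb R^d$, and a smaller space is needed only in Section 4. Let $\mathfrak g$ be the real Lie algebra generated by $F_0$ and the $B_j$. Derivatives of its elements also preserve $U$.

**(H3)** No nonzero subspace of $E^s\cap U$ is invariant under all matrices $DY(0)$ with $Y\in\mathfrak g$ and $Y(0)=0$.

This holds automatically in the plane.

For $\mu\in\mathbb R$, let $\mathbb E_\mu$ denote expectation for the probability density

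$$\frac{\rho}{I_\mu}\exp\Big[\frac1{\sigma^2}\Big(\mu\rho^2-\frac{a\rho^{2m+2}}{m+1}\Big)\Big],\qquad\rho>0,\tag{6}$$

where $I_\mu$ is the normalizing constant. Integrating the derivative of the exponential gives

$$\mathbb E_\mu(\mu-a\rho^{2m})=-\sigma^2/(2I_\mu)<0.\tag{7}$$

We use one known result [11, 12]. For real $k,\sigma\ne0$, the direction of a solution of

$$dq=kp\,dt,\qquad dp=\sigma q\,dW\tag{8}$$

has a unique stationary law. The mean drift of $\frac12\log(p^2+q^2)$ under that law is $\Lambda|k\sigma|^{2/3}$, where

$$\Lambda=\frac{\pi}{2^{1/3}3^{1/6}\Gamma(1/3)^2}.$$

**Theorem 2.** *Assume (H1)–(H3) and $\sigma>0$. Fix $L>0$ and put $\varepsilon=K^{1/(m+1)}$. For $|\tau|\le L\varepsilon^{2m}$, let $\mu=\varepsilon^{-2m}\operatorname{Re}g_0(\tau)$. Stationary laws of (5) exist for small $K$. As $K\to0$, the following hold uniformly in $\tau$ and in the ergodic stationary law.*

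*(a) If $n<m$, then*
$$\lambda_1=\Big[\Lambda\,(2n|b|\sigma)^{2/3}\,\mathbb E_\mu\rho^{(4n-2)/3}+o(1)\Big]K^{\frac{2m+4n}{3m+3}}>0.$$

*(b) If $n>m$, then*
$$\lambda_1\le\big[-\sigma^2/(2I_\mu)+o(1)\big]K^{\frac{2m}{m+1}}<0.$$

*(c) If $\dim U\le3$, then*
$$\lambda_1+\lambda_2=\big[2\mu-(2m+2)a\,\mathbb E_\mu\rho^{2m}+o(1)\big]K^{\frac{2m}{m+1}}<0.$$

The proof occupies Sections 3.2 and 3.3. Since $\mu$ is bounded, it suffices to work along a sequence on which $\mu$ converges, and we may pass to subsequences freely. We denote the limit again by $\mu$. A quantity is *negligible* if it is $O(K^k)$ for every $k$.

### 3.2. Localization of the state and the tangent direction

#### 3.2.1. The state

Let $\mathcal L_0$ be the generator of (5). By Lemma 1, for each integer $k\ge1$,

$$\mathcal L_0V^{k+1}\le V^k\big[-c\min(V^{m+1},V)+C\varepsilon^{2m}V+CK^2\big].$$

Recall that $K^2=\varepsilon^{2m+2}$. For a large constant $C'$ and small $K$, the bracket is at most $-K^2$ on $\{V\ge C'\varepsilon^2\}$. Elsewhere it is $O(K^2)$. Hence

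$$\mathcal L_0V^{k+1}\le K^2(-V^k+C_k\varepsilon^{2k}).$$

By the standard Lyapunov criterion, stationary laws exist, and each satisfies

$$\langle|x|^k\rangle\le C_k\varepsilon^k\qquad\text{for all }k.\tag{9}$$

Here $\langle\cdot\rangle$ is the stationary average. In particular, $\{|x|\ge r\}$ has negligible mass for every fixed $r>0$.

#### 3.2.2. The tangent direction

Let $\mathcal U=U$ for parts (a) and (b), and $\mathcal U=\bigwedge^2U$ for part (c). Let $J(x)$ be the infinitesimal action of $DF_\tau(x)$ on $\mathcal U$.

Choose an inner product on $U$ such that $E^c\perp(E^s\cap U)$, the map $\ell$ is an isometry on $E^c$, and $A$ is strictly dissipative on $E^s\cap U$. This gives an orthogonal splitting $\mathcal U=\mathcal U_c\oplus\mathcal U_s$, with $\mathcal U_c=E^c$ or $\bigwedge^2E^c$. At $(x,\tau)=0$, the matrix $J$ preserves the splitting and is skew on $\mathcal U_c$. It satisfies $\xi\cdot J\xi\le-\kappa|\xi|^2$ on $\mathcal U_s$ for some $\kappa>0$.

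A unit vector $\xi\in\mathcal U$ evolves by $\dot\xi=J\xi-\Theta\xi$, where $\Theta=\xi\cdot J\xi$. The pair $(x,\xi)$ has generator

$$\mathcal L=X_0+\tfrac{K^2}2\sum_{j\ge1}X_j^2,$$

where $X_0$ and $X_j$ are the lifts of $F_\tau$ and $B_j$.

Start this pair from the product of the given stationary law and the uniform law, and take a limit of time averages. We obtain a stationary law $\nu$, to which $\langle\cdot\rangle$ now refers. Almost every vector grows at the top rate [16], and $\Theta$ is bounded and continuous. Thus $\langle\Theta\rangle$ equals $\lambda_1$, or $\lambda_1+\lambda_2$ in part (c).

Put $\vartheta=|\xi_c|^2$. Then

$$X_0\vartheta\ge2\kappa\vartheta(1-\vartheta)-C(|x|+|\tau|).$$

For every smooth $\chi\ge0$ with compact support in $(0,1)$, stationarity gives $\langle\chi(\vartheta)X_0\vartheta\rangle=0$. The function $X_0\vartheta$ is bounded. On the support of $\chi$, it exceeds a positive constant when $|x|$ and $|\tau|$ are small. By (9), the set $\{r\le\vartheta\le1-r\}$ therefore has negligible mass for each fixed $r>0$.

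Up to negligible mass, $\nu$ is thus carried by

$$\mathcal N_0=\{|x|<r,\ \vartheta<r\},\qquad \mathcal N_1=\{|x|<r,\ \vartheta>\tfrac12\},$$

where $r$ is small and fixed. Suppose $f$ is smooth on $\overline{\mathcal N_i}$, with $C^2$ norm bounded by a power of $1/K$. Then

$$\langle1_{\mathcal N_i}\mathcal Lf\rangle\ \text{ is negligible}.\tag{10}$$

To see this, apply stationarity to $f$ times a fixed cutoff that is supported in $\mathcal N_i$ and equals $1$ on a smaller set of the same form.

**Lemma 3.** *For small $r$, the mass $\nu(\mathcal N_0)$ is negligible.*

*Proof.* Let $\mathcal I$ be the class of functions $f$, smooth jointly in $(x,\xi,\tau,K^2)$ up to $K=0$, for which $\langle1_{\mathcal N_0}f^2\rangle$ is negligible. It is closed under sums and under multiplication by smooth functions. Vector functions are treated componentwise.

*Step 1: $\mathcal I$ is closed under $X_0$ and every $X_j$.* Let $f\in\mathcal I$. Apply (10) and the Cauchy–Schwarz inequality to

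$$\mathcal L(f^2)=2f\mathcal Lf+K^2\sum_{j\ge1}(X_jf)^2.$$

This gives $X_jf\in\mathcal I$ for $j\ge1$, and hence $X_j^2f\in\mathcal I$. With $g=X_0f$,

$$\mathcal L(fg)=g^2+f\mathcal Lg+\tfrac{K^2}2g\sum_{j\ge1}X_j^2f+K^2\sum_{j\ge1}X_jf\,X_jg.$$

All terms other than $g^2$ have negligible averages over $\mathcal N_0$. So $g\in\mathcal I$.

*Step 2: a first element of $\mathcal I$.* Write $J$ in blocks. We seek $T(x,\tau,K^2):\mathcal U_s\to\mathcal U_c$, vanishing at the origin, such that

$$\mathcal L_0T+J_{cs}+TJ_{ss}-(J_{cc}+TJ_{sc})T=0.$$

Give $x$ and $\tau$ weight $1$, and $K^2$ weight $3$. At each weight, the unknown polynomial enters through the operator

$$T\mapsto Ax\cdot\nabla T+TJ_{ss}(0)-J_{cc}(0)T.$$

All eigenvalues of this operator have negative real part, so a formal power series solution exists. Borel's lemma gives a smooth $T$ that solves the equation up to a remainder flat at $(x,\tau,K)=0$.

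Put $Z\xi=\xi_c+T\xi_s$ and $f=Z\xi$. Then

$$\mathcal Lf=(J_{cc}+TJ_{sc}-\Theta)f+\text{flat}.$$

For small $r$ and $K$, we have $\Theta\le-3\kappa/4$ on $\mathcal N_0$, and $J_{cc}+TJ_{sc}$ is within $\kappa/4$ of a skew matrix. Hence, on $\mathcal N_0$,

$$\mathcal L|f|^2\ge2f\cdot\mathcal Lf\ge\kappa|f|^2-|\text{flat}|.$$

By (9) and (10), $f\in\mathcal I$.

*Step 3: brackets.* Let $Y\in\mathfrak g$, and extend it to $\tau\neq0$ by a bracket expression in $F_\tau$ and the $B_j$. Lifting preserves brackets, so the lift $\widehat Y$ preserves $\mathcal I$ by Step 1. Let $J_Y$ be the action of $DY$ on $\mathcal U$. For any matrix function $Z'$,

$$\widehat Y(Z'\xi)+(\xi\cdot J_Y\xi)Z'\xi=(Y\cdot\nabla Z'+Z'J_Y)\xi.$$

Iterate this identity, starting from $Z$, with fields $Y_i\in\mathfrak g$ that vanish at $0$. We obtain elements of $\mathcal I$ whose values at $(x,\tau,K)=0$ are

$$\big(J_{Y_1}(0)\cdots J_{Y_k}(0)\xi\big)_c,\qquad k\ge0.$$

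The common kernel of these linear maps is a subspace of $\mathcal U_s$ invariant under all such $J_Y(0)$. If $\mathcal U=U$, it is zero by (H3).

Now let $\mathcal U=\bigwedge^2U$. If $\dim U=2$, then $\mathcal U_s=0$. If $\dim U=3$, write $E^s\cap U=\mathbb Re$. Then $\mathcal U_s=e\wedge U$, which contains no line invariant under $A$. So a nonzero kernel would be all of $e\wedge U$. Its invariance would force $DY(0)e\in\mathbb Re$ for all these $Y$, contrary to (H3).

Thus finitely many of the maps have no common zero on the unit sphere. For small $r$ and $K$, the squares of the corresponding elements of $\mathcal I$ have a sum bounded below on $\mathcal N_0$ by a positive constant. The lemma follows. ∎

Let $N(x,\xi)$ be positively homogeneous of degree one in $\xi$, and suppose that $\log N$ is admissible in (10) on $\mathcal N_1$. Along the unnormalized tangent process, $\log N$ has drift $\mathcal L\log N+\Theta$. Therefore

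$$\langle\Theta\rangle=\big\langle1_{\mathcal N_1}\,\operatorname{drift}(\log N)\big\rangle+\text{negligible}.\tag{11}$$

### 3.3. Averaging over three time scales

We now work on $\mathcal N_1$. The symbols $O_*$ and $o_*$ denote uniform bounds up to a fixed power of $1+|x|/\varepsilon$. By (9), they become $O$ and $o$ after averaging. On $\mathbb C$, write $z\cdot v=\operatorname{Re}(\bar zv)$.

Put

$$z=h_\tau(x),\qquad\zeta=z/\varepsilon,\qquad\rho=|\zeta|.$$

For $\xi\in U$, put $v=Dh_\tau(x)\xi$, so that $|v|\asymp|\xi|$ on $\mathcal N_1$. Let $\Omega=\sum_j\operatorname{Im}g_j(\tau)|z|^{2j}$, and let $\Omega'$ be its derivative with respect to $|z|^2$.

Because the noise is additive, the drift of $v$ is $D(\mathcal L_0h_\tau)\xi$. By (2), this equals $DG_\tau(z)v+O(|x|^{2m+1}+K^2)|v|$. Itô's formula therefore gives

$$
\begin{aligned}
d\zeta={}&\big[i\Omega\zeta+\varepsilon^{2m}(\mu-a\rho^{2m})\zeta+o_*(\varepsilon^{2m})\big]dt+\varepsilon^m\sum_j(c_j+o_*(1))\,dW_j,\\
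dv={}&\big[i\Omega v+2i\varepsilon^2\Omega'(\zeta\cdot v)\zeta\big]dt+\sum_jO(K)|v|\,dW_j\\
&+\varepsilon^{2m}\big[(\mu-a\rho^{2m})v-2ma\rho^{2m-2}(\zeta\cdot v)\zeta+o_*(1)|v|\big]dt.
\end{aligned}\tag{12}
$$

Here $\Omega=\omega+o_*(1)$. If $n<m$, then $\varepsilon^2\Omega'=\varepsilon^{2n}(nb\rho^{2n-2}+o_*(1))$. If $n>m$, then $\varepsilon^2\Omega'=o_*(\varepsilon^{2m})$.

#### 3.3.1. Amplitude and contraction

By (9), the laws of $\zeta$ are tight, with bounded moments of every order. Pass to a weak limit. Applying (10) to $f\in C_c^\infty(\mathbb C)$ shows that $i\zeta\cdot\nabla f$ has limiting mean zero. So the limit is rotation invariant.

For radial $f$, the rotation term vanishes exactly. Divide (10) by $\varepsilon^{2m}$, pass to the limit and average over the angle. We find that

$$(\mu-a\rho^{2m})\,\zeta\cdot\nabla f+\tfrac{\sigma^2}2\Delta f$$

has limiting mean zero. By rotation invariance, this extends to all $f\in C_c^\infty(\mathbb C)$. Elliptic regularity gives a smooth radial density. Its probability flux through circles is constant and tends to zero at the origin, so it vanishes. Hence $\rho$ has the limiting law (6), with convergence of all moments.

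*Proof of Theorem 2(b).* Take $N=|v|$ in (11). By (12), the drift of $\log|v|$ is at most $\varepsilon^{2m}(\mu-a\rho^{2m}+o_*(1))$. Now use (7). ∎

*Proof of Theorem 2(c).* For $\xi=\xi_1\wedge\xi_2$, take $N=|\det(Dh_\tau\xi_1,Dh_\tau\xi_2)|$. This is comparable to $|\xi|$ on $\mathcal N_1$. The drift of $\log N$ is

$$\operatorname{div}G_\tau(z)+O(|x|^{2m+1}+K^2)=\varepsilon^{2m}\big[2\mu-(2m+2)a\rho^{2m}+o_*(1)\big].$$

Equation (11) gives the formula, and (7) gives the sign. ∎

#### 3.3.2. Shear and expansion

*Proof of Theorem 2(a).* Put

$$\delta=\varepsilon^{2(m-n)/3},\qquad\gamma=\delta\varepsilon^{2n}=\varepsilon^{2m}/\delta^2=K^{\frac{2m+4n}{3m+3}}.$$

The rotation, the tangent direction and the amplitude move at the rates $1\gg\gamma\gg\varepsilon^{2m}$. Define

$$p=\frac{\zeta\cdot v}{\delta},\qquad N^2=p^2+|v|^2.$$

This $N$ is smooth at $\zeta=0$ and is admissible in (11).

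In $d(\zeta\cdot v)$, the two rotation terms cancel exactly. The shear term also drops out, because $\zeta\cdot i\zeta=0$. The remaining drift, including the cross-variation, is $O_*(\varepsilon^{2m})|v|$. Since $\varepsilon^{2m}/\delta=\gamma\delta$ and $\varepsilon^m/\delta=\sqrt\gamma$, we get

$$
\begin{aligned}
dp&=o_*(\gamma)N\,dt+\sqrt\gamma\sum_j\big(c_j\cdot v+o_*(1)N\big)dW_j,\\
dv&=\big[i\Omega v+2nb\gamma\rho^{2n-2}p\,i\zeta+o_*(\gamma)N\big]dt+\sum_jo(\sqrt\gamma)N\,dW_j.
\end{aligned}\tag{13}
$$

Consequently,

$$
\frac{\operatorname{drift}(\log N)}{\gamma}=\frac{2nb\rho^{2n-2}p\,(i\zeta\cdot v)}{N^2}+\frac{|v|^2-p^2}{2N^4}\sum_j(c_j\cdot v)^2+o_*(1).\tag{14}
$$

The right side is $O_*(1)$ everywhere, including near $\zeta=0$.

For $\zeta\ne0$, put $q=(i\zeta/\rho)\cdot v$, and let $\psi$ be the direction of $(p,q)$. Then

$$v=\Big(\frac{\delta p}{\rho}+iq\Big)\frac\zeta\rho.$$

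On compact ranges of $\rho>0$, this gives $v=iq\zeta/\rho+O(\delta)N$ and $N^2=(1+o(1))(p^2+q^2)$. The law (6) has no atom at $0$. So we may pass to a weak limit of the law of $(\zeta,\psi)$ on $(\mathbb C\setminus\{0\})\times S^1$.

First apply (10) to $f(\zeta)\varphi(\psi)$, with $\varphi$ smooth and $f\in C_c^\infty(\mathbb C\setminus\{0\})$. A simultaneous rotation of $\zeta$ and $v$ fixes $\psi$. The only term that survives in the limit is therefore $\omega(i\zeta\cdot\nabla f)\varphi$. Hence, in the limit, $\arg\zeta$ is uniform and independent of $(\rho,\psi)$.

Next apply (10) to $f(\rho)\varphi(\psi)$, with $f\in C_c^\infty(0,\infty)$. Regard $\varphi$ as a function of $(p,q)$ that is homogeneous of degree zero. The rotation terms vanish exactly. The other terms involving derivatives in $\zeta$ are $O_*(\varepsilon^{2m}+\varepsilon^m\sqrt\gamma)=o_*(\gamma)$. By (13),

$$\gamma^{-1}\mathcal L(f\varphi)=f\Big[2nb\rho^{2n-1}p\,\partial_q+\tfrac12q^2\sum_j(c_j\cdot i\zeta/\rho)^2\,\partial_p^2\Big]\varphi+o_*(1).$$

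The sum has angular mean $\sigma^2$. Thus $f\,\mathcal M_\rho\varphi$ has limiting mean zero, where

$$\mathcal M_\rho=2nb\rho^{2n-1}p\,\partial_q+\tfrac12\sigma^2q^2\partial_p^2.$$

This is the generator of (8) with $k=2nb\rho^{2n-1}$. Let $\varphi$ run through a countable $C^2$-dense family. For almost every $\rho$, the conditional law of $\psi$ then annihilates every $\mathcal M_\rho\varphi$. By Echeverría's theorem [17, Theorem 4.9.17], it is the stationary direction law of (8).

Finally, average (14). By the Cauchy–Schwarz inequality and (9), the region $\rho\notin[\rho_0,1/\rho_0]$ contributes arbitrarily little in the limit as $\rho_0\to0$. On the remaining region, the angular mean of (14) tends to $\mathcal M_\rho\frac12\log(p^2+q^2)$. By (11) and the result quoted for (8),

$$\lambda_1/\gamma\longrightarrow\Lambda\,\mathbb E_\mu\big|2nb\sigma\rho^{2n-1}\big|^{2/3}.$$

This proves (a). ∎

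### 3.4. Chaos in the network under variable synaptic weights

*Proof of Theorem 1.* Take the parameters of Lemma 2, which gives statement 1. Keep the thresholds fixed and put $\tau=w-w^*$. Since $A$ is invertible, the equilibrium depends smoothly on $\tau$, and we translate it to $0$.

Hypothesis (H1) holds with $m=2$, $n=1$. Hypothesis (H2) follows from Lemma 2, because the drift is a linear decay plus sigmoids that are bounded with bounded derivatives. The only noise vector is the first basis vector $e_1$.

If $\ell e_1=0$, the last two columns of $\ell A=i\omega\ell$ force $\ell=0$. Hence $\sigma=|\ell e_1|/\sqrt2>0$.

It remains to check (H3) for $U=\mathbb R^3$. Since $\operatorname{tr}A=-\alpha$, the stable eigenvector $e$ has eigenvalue $-\alpha$. Its first coordinate is nonzero, because otherwise the last two rows of $Ae=-\alpha e$ would give $e=0$.

In the original coordinates, $\mathfrak g$ contains the fields

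$$\partial_1^kF=\big(0,\ f_2^{(k)}(x_1),\ f_3^{(k)}(x_1)\big),\qquad k\ge2.$$

The sigmoids are meromorphic with simple poles. So $f_2'''$ has poles of order four, and it is not a linear combination of $f_2''$ and $f_3''$. The same is then true of their Taylor coefficients at $x_1^*$ up to some finite order. Hence there are finitely many reals $r_k$, $k\ge2$, such that at $x_1^*$

$$\sum r_kf_2^{(k)}=\sum r_kf_3^{(k)}=0,\qquad\sum r_kf_2^{(k+1)}\ne0.$$

The field $Y=\sum r_k\partial_1^kF$ vanishes at the equilibrium. There $DY\,e$ is nonzero and has first coordinate zero, so it is not a multiple of $e$. This proves (H3).

Theorem 2(a) now gives statement 3. For $\mu=0$ and $m=2$, the moments of (6) are

$$\mathbb E_0\rho^k=\Big(\frac{3\sigma^2}{a}\Big)^{k/6}\frac{\Gamma((k+2)/6)}{\Gamma(1/3)}.$$

Parts (a) and (c) give the first two formulas of statement 2, with

$$
C_1=\Lambda\,(2|b|)^{2/3}\Big(\frac3a\Big)^{1/9}\frac{\Gamma(4/9)}{\Gamma(1/3)}\,\sigma^{8/9},\qquad
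C_2=\frac{6(9a)^{1/3}}{\Gamma(1/3)}\,\sigma^{4/3}.\tag{15}
$$

Both constants are independent of the normalization of $\ell$. The last formula follows from $2-D_{KY}=|\lambda_1+\lambda_2|/|\lambda_2|$. ∎

The checks of $\sigma>0$ and (H3) used only that the decay rates and slopes are positive. So statements 2 and 3 hold at every globally attracting equilibrium of (1) that satisfies (H1) with $m=2$ and $n=1$.

## 4. Application to the network perturbed by music

Following [1], replace the noise in the first equation of (1) by $K_1Mu(t)\,dt$. We use the parameters of Theorem 1 with $w=w^*$, and perturb only the state of the network.

We consider two classes of signals.

- A *Gaussian signal* is $Mu=c^Ty$, where $y$ is the stationary solution of $dy=A_1y\,dt+b_1\,dW$ and all eigenvalues of $A_1$ have negative real part. Its spectral density at angular frequency $f$ is $S(f)=|c^T(if-A_1)^{-1}b_1|^2$, normalized so that white noise has $S=1$. The Ornstein–Uhlenbeck case has the $1/f^2$ tail reported for the music in [1].
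- A *nonresonant signal* is a bounded continuous function for which $\int_0^te^{-i\omega s}Mu(s)\,ds$ is bounded. Every finite sum of tones with frequencies different from $\pm\omega$ is of this type.

**Theorem 3.** *Let $K_1\to0$.*

*(a) For a Gaussian signal with $S(\omega)>0$,*
$$\lambda_1\sim C_1\,S(\omega)^{4/9}K_1^{8/9},\qquad D_{KY}\to2.$$

*(b) For a nonresonant signal, there is a constant $C$ such that, for all small $K_1$, every tangent vector along every orbit satisfies*
$$\limsup_{t\to\infty}t^{-1}\log|\xi(t)|\le CK_1.$$

*Proof.* (a) The pair $(x,K_1y)$ solves (5) with drift $(F(x)+(c^Ty)e_1,\,A_1y)$ and noise vector $B=(0,b_1)$. Take $U=\mathbb R^3\times\{0\}$.

The subspace $y=0$ is invariant for the drift and contains $E^c$. So the coefficients $g_j$ are unchanged, and (H1) holds. The drift is a stable linear map plus a bounded map. Each limit set is a compact invariant subset of $\{y=0\}$, and hence equals $\{0\}$. This gives (H2).

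The new eigenfunctional is $\ell x+(\ell e_1)c^T(i\omega-A_1)^{-1}y$. Thus $\sigma^2$ is multiplied by $S(\omega)$.

Since $S(\omega)>0$, there is a least $j$ with $c^TA_1^jb_1\ne0$. Bracketing $B$ with the drift $j+1$ times gives a constant field whose $x$-component is a nonzero multiple of $e_1$. Its repeated brackets with the drift give nonzero multiples of $(\partial_1^kF,0)$ for all $k\ge2$. So (H3) follows as in Section 3.4, and Theorem 2 applies.

(b) Put the equilibrium at $0$ and let $\varepsilon=K_1^{1/3}$. By hypothesis, the linear response

$$\bar x(t)=\int_0^te^{A(t-s)}e_1Mu(s)\,ds$$

is bounded. Let $\tilde x=x-K_1\bar x$. Since $F$ is odd and $DF$ is bounded,

$$\dot{\tilde x}=F(\tilde x)+O\big(K_1\min(1,|\tilde x|^2+K_1^2)\big).$$

By Lemma 1, $V(\tilde x)$ decreases at a rate bounded away from zero while $|\tilde x|\ge C\varepsilon$. Hence eventually $\tilde x=O(\varepsilon)$. From then on, using $D^2F=O(|x|)$,

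$$\dot{\tilde x}=F(\tilde x)+O(\varepsilon^5),\qquad\dot\xi=DF(\tilde x)\xi+O(\varepsilon^4)|\xi|.$$

Put $z=h_0(\tilde x)$, $v=Dh_0(\tilde x)\xi$ and $p=(z\cdot v)/\varepsilon^2$. The cancellations used for (13) give

$$\dot p=O(\varepsilon^3)|\xi|,\qquad\dot v=i\Omega v+O(\varepsilon^3)|p|+O(\varepsilon^4)|\xi|.$$

Since $DF-A=O(\varepsilon^2)$, we also have

$$\tfrac d{dt}|\xi_s|^2\le-2\kappa|\xi_s|^2+C\varepsilon^2|\xi_s||\xi|\le C\varepsilon^4|\xi|^2.$$

Finally, $|v|^2+|\xi_s|^2\asymp|\xi|^2$. So the logarithmic derivative of $p^2+|v|^2+|\xi_s|^2$ is at most $C\varepsilon^3=CK_1$. ∎

## 5. Conclusions

Arbitrarily weak white noise on one neuron turns a globally stable three-neuron network into a chaotic one. The largest Lyapunov exponent is asymptotic to $C_1K^{8/9}$, and the Kaplan–Yorke dimension tends to $2$ although the noise-free attractor is a point. More generally, at a weak focus satisfying (H1)–(H3) with $\sigma>0$, the sign of the exponent is decided by comparing the twist order with the damping order, whenever they differ.

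The contrast between noise and music observed in [1] also takes a precise form. A Gaussian signal with power at the natural frequency acts like white noise of strength $K_1\sqrt{S(\omega)}$, even if its spectrum has a $1/f^2$ tail. A nonresonant signal produces a growth rate of at most $CK_1$, which is of smaller order.

These results are asymptotic in the input strength. They do not decide the particular parameter values, or the strength $K=0.05$, simulated in [1]. The sign of $\lambda_1$ for $n=m$ is not treated here. That case includes the ordinary Hopf point, where the sign depends on the ratio $|b|/a$ [5, 6, 10].
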